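\documentclass[12pt, a4paper]{amsart}
\usepackage{amssymb, amsthm}
\def\supp{\operatorname{supp}}
\def\id{\operatorname{id}}
\def\dist{\operatorname{dist}}
\def\fin{\operatorname{fin}}
\def\rg{\operatorname{rg}}
\def\clsp{\overline{\operatorname{span}}}
\def\N{\mathbb{N}}
\def\Z{\mathbb{Z}}
\def\T{\mathbb{T}}
\def\LL{\mathcal{L}}
\def\OO{\mathcal{O}}
\def\KK{\mathcal{K}}
\def\HH{\mathcal{H}}
\def\ZZ{\mathcal{Z}}
\def\DD{\mathcal{D}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}
\title[Ideals of Exel crossed products]{The ideals of Exel crossed products and Cuntz-Pimsner algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We describe all the ideals, gauge-invariant or not, in the crossed product of an arbitrary Exel system $(A,\alpha,L)$, and more generally in an arbitrary relative Cuntz-Pimsner algebra. The ideals which are not gauge-invariant all come from subquotients of $A$ on which the correspondence is an imprimitivity bimodule acting periodically on the spectrum. We deduce a list of the prime ideals and criteria for uniqueness and simplicity. When $A$ is commutative, we parametrise the ideals by explicit closed sets, with no restriction on the map or the transfer operator.
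\end{abstract}
\maketitle

\section{Introduction}

Exel's crossed product $A\rtimes_{\alpha,L}\N$ is built from an endomorphism $\alpha$ of a $C^*$-algebra $A$ and a transfer operator $L$ \cite{e}. Brownlowe, Raeburn and Vittadello defined it for non-unital $A$ and identified it with a relative Cuntz-Pimsner algebra \cite{brv}. They also found its gauge-invariant and primitive ideals, but only when $A=C_0(T)$, $\alpha$ comes from a proper local homeomorphism, and $L$ averages over inverse images. In that case the crossed product is the algebra of a topological graph, and Katsura's results in \cite{k3} apply.

Local homeomorphisms are now very well understood. Katsura has listed all the ideals in the algebra of a partially defined local homeomorphism \cite{ksg}, extending the work on Cuntz-Krieger and graph algebras in \cite{hr,hs}, and there are related results for commuting local homeomorphisms \cite{sw,bcs} and Exel-Pardo algebras \cite{cn}. These results concern algebras of \'etale groupoids, and a general Exel system has no evident groupoid model, even when $A$ is commutative.

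For a general relative Cuntz-Pimsner algebra $\OO(J,X)$, Katsura classified the gauge-invariant ideals \cite{kid}. Work on the remaining ideals has concentrated on conditions which rule them out. Such conditions are known for topological quivers \cite{mt} and for transfer operators of countable-to-one maps \cite{bkl}. Carlsen, Kwa\'sniewski and Ortega found sufficient conditions for the Cuntz-Krieger uniqueness theorem for $\OO(J,X)$, and a necessary and sufficient one when the ideal $\langle X,JX\rangle$ is liminal \cite{cko}. Simplicity was studied by Schweizer for unital $A$ \cite{sch}, and has recently been characterised by Mukohara and Suzuki when $A$ is $\sigma$-unital and $X$ is faithful, nondegenerate, full and countably generated \cite{msu}.

Here we describe every ideal of $\OO(J,X)$, with no hypothesis on $A$, $X$ or $J$. A graph algebra acquires ideals which are not gauge-invariant from cycles which lose their entries in some quotient. The general analogue of such a cycle is an ideal of a quotient of $A$ on which $X$ is an imprimitivity bimodule, and whose spectrum $X$ permutes periodically. Our main theorem says that there is no other source of such ideals. Since every imprimitivity bimodule is itself a correspondence, this reduces the problem as far as it can be reduced.

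The proof uses the endomorphism which a representation of $X$ induces on the commutant of $A$, as in the work of Muhly and Solel \cite{mso}. We first compress by wandering projections, in the tradition of \cite{as}, to find a part of $A$ on which this endomorphism is recurrent. We then prove that it is surjective there, using the fact that a non-surjective isometry has every $z\in\T$ as an approximate eigenvalue. Comparing an ideal with its translates under the gauge action is an idea from the theory of the Connes spectrum \cite{op}, and trapping it between two gauge-invariant ideals is familiar from \cite{hr,hs}.

\smallskip

In Section~\ref{secper} we define the periodic part of a correspondence. In Section~\ref{secthin} we prove that it controls the ideals which miss the core (Theorem~\ref{thin}), and in Section~\ref{secall} we deduce the classification of all ideals (Theorem~\ref{main}). Section~\ref{secprime} treats prime ideals, uniqueness and simplicity. In Section~\ref{seccomm} we make the classification explicit for every commutative Exel system (Theorem~\ref{commthm}). In the last section we point out the two places where our results are less complete.

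\subsection{Background and notation}\label{background}

Ideals are closed and two-sided, and a product of subsets of a $C^*$-algebra always means the closed linear span of the products. Let $X$ be a correspondence over $A$ with left action $\phi:A\to\LL(X)$, and let $J$ be an ideal of $A$ with $\phi(J)\subset\KK(X)$. The algebra $\OO(J,X)$ is generated by a universal Toeplitz representation $(k_X,k_A)$ which is coisometric on $J$, and it carries a gauge action $\gamma$ of $\T$. We write $J_X:=\phi^{-1}(\KK(X))\cap(\ker\phi)^\perp$.

An \emph{Exel system} $(A,\alpha,L)$ is as in \cite[\S2]{brv}. Its correspondence $M_L$ is the Hausdorff completion of $A$ in the inner product $\langle a,b\rangle=L(a^*b)$, with actions $a\cdot m\cdot b=am\alpha(b)$. Theorem~4.1 of \cite{brv} says that
\begin{equation}\label{exel}
A\rtimes_{\alpha,L}\N=\OO(K_\alpha,M_L),\quad\text{where }K_\alpha:=A\alpha(A)A\cap\phi^{-1}(\KK(M_L)).
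\end{equation}
So our results about $\OO(J,X)$ apply to all Exel crossed products.

An ideal $H$ of $A$ is \emph{positively invariant} if $\langle X,\phi(H)X\rangle\subset H$, and then $X_H:=X/XH$ is a correspondence over $A/H$. A \emph{$T$-pair} is a pair $\omega=(H,H')$ of ideals such that $H$ is positively invariant, $H\subset H'$ and $H'/H\subset J_{X_H}$. Let $\Omega$ be the set of $T$-pairs with $J\subset H'$. By \cite[Proposition~11.9]{kid}, the map
\begin{equation}\label{Tpair}
P\mapsto\big(k_A^{-1}(P),\;k_A^{-1}(P+k_X(X)k_X(X)^*)\big)
\end{equation}
is a bijection from the gauge-invariant ideals of $\OO(J,X)$ onto $\Omega$ which preserves inclusions and intersections. We write $P_\omega$ for the ideal corresponding to $\omega$, and $B_\omega:=\OO(J,X)/P_\omega$. The images of $A$ and $X$ in $B_\omega$ are copies of $A/H$ and $X_H$, and $X_HX_H^*$ is a copy of $\KK(X_H)$. An element $a\in A/H$ belongs to $X_HX_H^*$ exactly when $a\in H'/H$, and then $a=\phi(a)$ (see \cite[Lemma~2.4 and Proposition~3.3]{kat}).

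\section{The periodic part of a correspondence}\label{secper}

We shall need to pass to quotients and to hereditary subalgebras, so we use a setting which is stable under both. A \emph{gauge triple} $(B,A,X)$ consists of a $C^*$-algebra $B$ with a continuous action $\gamma$ of $\T$, a $C^*$-subalgebra $A$ fixed pointwise by $\gamma$, and a closed subspace $X$ on which $\gamma_z$ is multiplication by $z$, such that $A\cup X$ generates $B$ and
\[
AX\subset X,\qquad XA\subset X,\qquad X^*X\subset A.
\]
Each $(B_\omega,A/H,X_H)$ is a gauge triple, and so is the quotient of a gauge triple by a gauge-invariant ideal.

With $X^0:=A$, we have $B=\clsp\bigcup_{i,j}X^iX^{j*}$. The \emph{core} $F:=B^\gamma$ is $\clsp\bigcup_iX^iX^{i*}$, and averaging over $\gamma$ gives a faithful conditional expectation $E:B\to F$. A \emph{polynomial of order $m$} is a finite sum $y$ of elements of the spaces $X^iX^{j*}$ with $i,j\leq m$. We write $y=\sum_{|k|\leq m}y_k$, where $y_k$ collects the terms with $i-j=k$.

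If $K$ is an ideal of $A$ with approximate identity $(u_\lambda)$ and $\zeta^*\zeta\in K$, then $\zeta=\lim\zeta u_\lambda$. In particular, if $K$ is positively invariant, which here means $X^*KX\subset K$, then $KX\subset XK$.

For an ideal $I$ of $B$, we write $I^-:=\bigcap_z\gamma_z(I)$ for the largest gauge-invariant ideal inside $I$, and $I^+$ for the smallest one containing $I$. A gauge-invariant ideal is generated by its intersection with $F$, and $I^-\cap F=I\cap F$. We call $I$ \emph{thin} if $I\cap F=0$, or equivalently if $I^-=0$. Thus $I/I^-$ is always thin in $B/I^-$.

An ideal $D$ of $A$ is \emph{reversible} if $Y:=DX$ satisfies
\[
YY^*=D=Y^*Y.
\]
Then $YD=DY=Y$, so $Y$ is a $D$--$D$ imprimitivity bimodule, and $h:\pi\mapsto Y\otimes_D\pi$ is a homeomorphism of the spectrum $\widehat D$. The hereditary subalgebra $DBD=\clsp\bigcup Y^iY^{j*}$ has core $D$, and it is the crossed product $D\rtimes_Y\Z$ by \cite[Theorem~3.1]{aee}; we write it as $D\rtimes\Z$. We say that $D$ is \emph{periodic} if it is reversible and $h^n=\id$ for some $n\geq1$. The \emph{periodic part} of $(B,A,X)$ is the closed span of all the periodic ideals.

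\begin{lemma}\label{perpart}
The periodic part $D$ is reversible, and every point of $\widehat D$ has an open neighbourhood on which some positive power of $h$ is the identity.
\end{lemma}

\begin{proof}
Let $D_1$ and $D_2$ be periodic, and put $Y_i:=D_iX$ and $K:=D_1\cap D_2$. Then $Y_i^*KY_i=X^*KX\subset K$. The map $K'\mapsto Y_i^*K'Y_i$ is an automorphism of finite order of the lattice of ideals of $D_i$, so $Y_i^*KY_i=K$. Multiplying by $Y_i$ gives $Y_iK=KY_i=KX$. Hence
\[
Y_1Y_2^*=Y_1KY_2^*=KXX^*K\subset Y_1Y_1^*=D_1\quad\text{and}\quad Y_1D_2=KX\subset Y_2.
\]
The first inclusion shows that $Y:=DX$ satisfies $YY^*\subset D$. The reverse inclusion and $Y^*Y=D$ hold because they hold for each periodic ideal. The second inclusion shows that $YD_2=Y_2$, so $h$ restricts to the homeomorphism of $\widehat{D_2}$ induced by $Y_2$. The open sets of the form $\widehat{D_2}$ cover $\widehat D$.
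\end{proof}

For $\omega=(H,H')\in\Omega$, we write $D_\omega$ for the periodic part of $(B_\omega,A/H,X_H)$. It can be computed without reference to $B_\omega$. Indeed, by \S\ref{background}, an ideal $D$ of $A/H$ is reversible if and only if
\[
D\subset H'/H,\qquad \phi(D)\KK(X_H)\phi(D)=\phi(D),\qquad\langle X_H,\phi(D)X_H\rangle=D.
\]

\begin{example}
For the usual triple in a graph algebra, $A$ is $c_0$ of the vertex set. The ideal $c_0(V)$ is reversible when each vertex in $V$ receives exactly one edge, and taking the source of that edge permutes $V$. So the periodic part is spanned by the vertices on cycles without entries, and $D\rtimes\Z$ has one summand $M_n(C(\T))$ for each such cycle of length $n$.
\end{example}

\section{Ideals which miss the core}\label{secthin}

\begin{thm}\label{thin}
Suppose that $(B,A,X)$ is a gauge triple with periodic part $D$. Then every thin ideal of $B$ is contained in $BDB$. The map $I\mapsto I\cap DBD$ is an order isomorphism from the thin ideals of $B$ onto the ideals $N$ of $D\rtimes\Z$ with $N\cap D=0$, and its inverse takes $N$ to $BNB$.
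\end{thm}

Fix a thin ideal $I$, and let $B$ act on a Hilbert space $\HH$ through the universal representation of $B/I$. This action is faithful on $F$, and every bounded functional on $F$ extends to $B/I$ and is therefore weak-operator continuous. So the Hahn-Banach theorem gives:
\begin{equation}\label{HB}
\begin{minipage}{0.8\textwidth}
if $V$ is a closed subspace of $F$, and $b\in F$ is in the weak-operator closure of $V$ on $\HH$, then $b\in V$.
\end{minipage}
\end{equation}

Let $M$ be the commutant of $A$ on $\HH$. For an ideal $K$ of $A$, the projection $p_K$ onto $K\HH$ is central in $M$. For $S\in M$, let $\Phi(S)$ be the operator which is $1\otimes S$ on $X\HH\cong X\otimes_A\HH$ and $0$ on $(X\HH)^\perp$. Then $\Phi$ is a $*$-endomorphism of $M$, it takes a projection $e$ to the projection onto $Xe\HH$, and $\Phi^i(S)\xi=\xi S$ for $\xi\in X^i$. This identity and its adjoint give
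\begin{equation}\label{shift}
b\,\Phi^l(S)=\Phi^{l+i-j}(S)\,b\quad\text{for $b\in X^iX^{j*}$, $S\in M$ and $l\geq j$.}
\end{equation}
A projection $e\in M$ is \emph{$m$-wandering} if $e\Phi^k(e)=0$ for $1\leq k\leq m$. For example, $1-\Phi(1)$ is $m$-wandering for every $m$.

\begin{lemma}\label{recur}
Suppose that $x\in I$ is positive and $\epsilon>0$. Then there are $m\geq 1$ and a positively invariant ideal $R$ of $A$ such that $R\subset I^+$, $\dist(E(x),BRB)\leq2\epsilon$, and $p_Re=0$ for every $m$-wandering projection $e$.
\end{lemma}

\begin{proof}
Choose a self-adjoint polynomial $y$ of order $m\geq1$ with $\|x-y\|<\epsilon$, and put $c:=(y_0-\epsilon)_+$. Since $\|E(x)-y_0\|<\epsilon$ and $E(x)$ is a positive element of $I^+$, we have $c\in I^+$ and $\|E(x)-c\|\leq2\epsilon$. The element $c$ lies in the $C^*$-algebra $\clsp\bigcup_{i\leq m}X^iX^{i*}$, so $cX^l\subset X^l$ for $l\geq m$. Thus
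\[
R:=\clsp\bigcup_{l\geq m}X^{l*}cX^l
\]
is a positively invariant ideal of $A$ contained in $I^+$.

As an operator on $\HH$, $y$ has norm less than $\epsilon$, because $x$ acts as zero. Hence
\begin{equation}\label{kill}
cf=0\ \text{ for every projection $f$ which commutes with $y_0$ and has $fyf=y_0f$.}
\end{equation}
Let $e$ be $m$-wandering and $l\geq m$. Then $\Phi^l(e)\Phi^{l+k}(e)=0$ for $0<|k|\leq m$, so \eqref{shift} shows that \eqref{kill} applies to $f=\Phi^l(e)$. For $\xi,\eta\in X^l$ we deduce that $\eta^*c\,\xi e=\eta^*c\,\Phi^l(e)\xi=0$. Thus $p_Re=0$.

Next consider the mutually orthogonal projections $e_l:=\Phi^l(1-\Phi(1))$ for $l\geq0$. For $b\in X^iX^{j*}$ we have $be_l=e_{l+i-j}b$ if $l\geq j$, $be_l=0$ if $l<j$, and $e_lb=0$ if $l<i$. So \eqref{kill} applies to each $e_l$, and $c=c\,\Phi^m(1)$ on $\HH$. Since $\Phi^m(1)$ is the strong limit of an approximate identity for $X^mX^{m*}$, \eqref{HB} gives $c\in cX^mX^{m*}$. For $\xi\in X^m$ we have $(c\xi)^*(c\xi)\leq\|c\|\xi^*c\xi\in R$, so $c\xi\in X^mR$. Thus $c\in BRB$.
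\end{proof}

\begin{lemma}\label{centre}
Suppose that $R$ is a positively invariant ideal of $A$ such that $p_Re=0$ for every $m$-wandering projection $e$, and put $Y:=RX$. Then
\begin{enumerate}
\item[(a)] $R\subset YY^*$ and $Y^*Y=R$;
\item[(b)] $KY=YK$ for every ideal $K$ of $R$ with $Y^*KY\subset K$;
\item[(c)] if $R$ is reversible, then it is periodic.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $p:=p_R$. Since $1-\Phi(1)$ is wandering, we have $p\leq\Phi(1)$. So $R$ is in the weak closure of $RXX^*R=YY^*$, and $R\subset YY^*$ by \eqref{HB}. If $K\subset R$ is positively invariant, then $K\HH\subset KX\HH\subset XK\HH$, and so
\begin{equation}\label{up}
p_K\leq\Phi(p_K).
\end{equation}
In particular $p\leq\Phi(p)$. Therefore $\Psi(S):=p\Phi(S)$ defines a unital $*$-endomorphism of $pM$, and $\Psi^k(S)=p\Phi^k(S)$. It takes a projection $e$ to the projection onto $Ye\HH$. By hypothesis,
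\begin{equation}\label{nowander}
\text{no nonzero projection $e\in pM$ has $e\Psi^k(e)=0$ for all $1\leq k\leq m$.}
\end{equation}
The projection $e:=p-p_{Y^*Y}$ satisfies $Ye=0$, so $\Psi(e)=0$ and $e=0$. Now \eqref{HB} gives $Y^*Y=R$, and we have proved (a).

Let $\ZZ$ be the centre of $pM$. For $i\leq j$, the algebra $\Psi^i(\ZZ)$ commutes with $\Psi^i(pM)\supset\Psi^j(\ZZ)$. So the $C^*$-algebra $\DD$ generated by $\bigcup_{j\geq0}\Psi^j(\ZZ)$ is commutative, unital and $\Psi$-invariant. It is generated by projections, so its spectrum $\Xi$ is totally disconnected, and $\Psi|_{\DD}$ is composition with a continuous map $\sigma:\Xi\to\Xi$. If a point of $\Xi$ were moved by each of $\sigma,\dots,\sigma^m$, it would have a clopen neighbourhood $O$ with $O\cap\sigma^{-k}(O)=\emptyset$ for $1\leq k\leq m$, contradicting \eqref{nowander}. Thus, with $n:=m!$,
\begin{equation}\label{finiteorder}
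\Psi^n(q)=q\quad\text{for all $q\in\ZZ$.}
\end{equation}

Let $K$ be as in (b). Since $X^*KX=Y^*KY$, it is positively invariant, and hence $KY=RKX\subset RXK=YK$. By \eqref{up} and \eqref{finiteorder}, we have $p_K\leq\Psi(p_K)\leq\dots\leq\Psi^n(p_K)=p_K$, so $YK\HH=K\HH$. For $\xi\in YK$ we therefore have $\xi\xi^*=p_K\xi\xi^*p_K$, and \eqref{HB} gives $\xi\xi^*\in KFK$. So $u_\lambda\xi\to\xi$ for an approximate identity $(u_\lambda)$ of $K$, and $\xi\in KY$. This proves (b).

Finally, suppose that $R$ is reversible and $\pi\in\widehat R$. Every pure state of $R$ extends to a state of $B/I$, so $\pi$ is a subrepresentation of the action of $R$ on $p\HH$. The projection $q$ onto the $\pi$-isotypic subspace is therefore a nonzero element of $\ZZ$. The range of $\Psi^n(q)$ is $Y^nq\HH\cong Y^{\otimes n}\otimes_Rq\HH$, on which $R$ acts by a multiple of $h^n(\pi)$. So \eqref{finiteorder} implies that $h^n(\pi)=\pi$.
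\end{proof}

It remains to see that $YY^*$ is no larger than $R$. The next lemma does this on a nonzero ideal. In its proof we apply the constructions above to a different thin ideal.

\begin{lemma}\label{spectral}
Suppose that $(B,A,X)$ is a gauge triple such that $AX=X$, $X^*X=A\subset XX^*$, and $KX=XK$ for every positively invariant ideal $K$ of $A$. If $B$ has a nonzero thin ideal, then $A$ has a nonzero positively invariant ideal $K$ such that $KXX^*\subset K$.
\end{lemma}

\begin{proof}
An ideal is thin exactly when its quotient map is isometric on $F$, so the closure of the union of a chain of thin ideals is thin. By Zorn's lemma there is a maximal thin ideal $I\neq0$. It is not gauge-invariant, so there is $z\in\T$ such that $I+\gamma_z(I)$ is strictly larger than $I$, and hence meets $F$ nontrivially. The algebras $X^lX^{l*}$ increase and have dense union in $F$, so $I+\gamma_z(I)$ contains a nonzero element $b$ of some $X^lX^{l*}$. It then contains the nonzero subspace $X^{l*}bX^l$ of $A$. Thus there are a positive $a\in A$ of norm $1$ and $x\in I$ such that $\gamma_z(x)-a\in I$.

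Construct $\HH$, $M$ and $\Phi$ from $I$. Our hypotheses imply that $A\HH=X\HH=\HH$. The map $\Phi$ is injective, because $\Phi(S)=0$ implies $AS=X^*XS=0$. Choose a polynomial $y$ of order $m\geq1$ with $\|x-y\|<1/8$, and put $\kappa:=\sum_k|k|\,\|y_k\|$. As operators on $\HH$, both $y$ and $\gamma_z(y)-a$ have norm less than $1/8$.

Let $S\in M$, $\delta:=\|\Phi(S)-zS\|$ and $l\geq m$. Then $\|\Phi^{l+k}(S)-z^k\Phi^l(S)\|\leq|k|\delta$ for $|k|\leq m$, and \eqref{shift} gives
\[
\|y\,\Phi^l(S)-\Phi^l(S)\gamma_z(y)\|=\Big\|\sum_k\big(\Phi^{l+k}(S)-z^k\Phi^l(S)\big)y_k\Big\|\leq\kappa\delta.
\]
Therefore
\begin{equation}\label{est}
\|\Phi^l(S)a\|\leq\tfrac14\|S\|+\kappa\|\Phi(S)-zS\|\quad\text{for $S\in M$ and $l\geq m$.}
\end{equation}

Put $a_0:=(a-\frac12)_+$ and $K:=\clsp\bigcup_{l\geq m}X^{l*}a_0X^l$. This is a positively invariant ideal of $A$, and it is nonzero because $0\neq a_0\in X^mX^{m*}$. Since $XK\HH=KX\HH=K\HH$, we have $\Phi(p_K)=p_K$. So $\Phi$ restricts to an isometry of $p_KM$ into itself.

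Let $f$ be the spectral projection of $a$ for $(\frac12,1]$. It commutes with $M$, so $S\mapsto(\Phi^l(S)f)_{l\geq m}$ is a $*$-homomorphism on $p_KM$. If $S$ is in its kernel, then $S\eta^*a_0\xi=\eta^*\Phi^l(S)a_0\xi=0$ for all $l\geq m$ and $\xi,\eta\in X^l$, so $S=Sp_K=0$. The homomorphism is therefore isometric, and
\[
\|S\|=\sup_{l\geq m}\|\Phi^l(S)f\|\leq2\sup_{l\geq m}\|\Phi^l(S)a\|\quad\text{for $S\in p_KM$.}
\]
Together with \eqref{est}, this gives $\|S\|\leq4\kappa\|\Phi(S)-zS\|$ for $S\in p_KM$.

Thus $\Phi-z\id$ is bounded below on the Banach space $p_KM$. Since $\Phi$ is isometric, $\Phi-tz\id$ is also bounded below for every other $t\in[0,2]$, and it is invertible for $t=2$. Surjectivity is locally constant along a norm-continuous path of operators which are bounded below. So $\Phi(p_KM)=p_KM$.

By \eqref{shift}, the range of $\Phi$ commutes with $XX^*$. Hence $p_KM$ commutes with $XX^*$, and $M$ commutes with $KXX^*$. By the double commutant theorem $KXX^*$ is in the weak closure of $A$, and \eqref{HB} gives $KXX^*\subset A$. Multiplying on the left by $K$ gives $KXX^*\subset K$.
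\end{proof}

\begin{proof}[Proof of Theorem~\ref{thin}]
Let $I$ be thin, let $x\in I$ be positive, and let $\epsilon>0$. Take $R$ as in Lemma~\ref{recur} and put $Y:=RX$. We claim that $R$ is reversible.

Since $RX\subset XR$, we have $RX^i=Y^i$ for $i\geq 1$. So $B_R:=RBR$ is generated by $R\cup Y$, and $(B_R,R,Y)$ is a gauge triple with core $RFR$. The ideals $K$ of $R$ satisfying
\begin{equation}\label{good}
Y^*KY\subset K\quad\text{and}\quad KYY^*\subset K
\end{equation}
are closed under taking closed spans, so there is a largest one $K$. Suppose that $K\neq R$. Lemma~\ref{centre}(b) gives $KY=YK$, so $Q:=KB_R=B_RK$ is a gauge-invariant ideal of $B_R$, and an approximate identity for $K$ is one for $Q$. Since $R\subset YY^*$, it follows that
\begin{equation}\label{meet}
K\subset Q\cap R\subset Q\cap YY^*\subset KYY^*\subset K.
\end{equation}
By Lemma~\ref{centre}(a) and (b), the quotient triple in $B_R/Q$, whose coefficient algebra is $R/K$, satisfies the conditions in the first sentence of Lemma~\ref{spectral}.

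Consider the image in $B_R/Q$ of the ideal $RIR=I\cap B_R$. If $b\in RFR$ belongs to $RIR+Q$, then $b=bp_K$ on $\HH$, and \eqref{HB} gives $b\in bK\subset Q$. So the image is thin. If it were zero, then gauge-invariance of $Q$ would give $RI^+R\subset Q$. Since $R\subset I^+$, this would force $R\subset Q$, contrary to \eqref{meet}. So the image is nonzero.

Lemma~\ref{spectral} now gives an ideal $K_1\supsetneq K$ of $R$ such that $Y^*K_1Y\subset K_1$ and $K_1YY^*\subset K_1+Q$. Both $K_1YY^*$ and $K_1$ lie in $YY^*$, so \eqref{meet} implies that $K_1YY^*\subset K_1$. Thus $K_1$ satisfies \eqref{good}, which contradicts the choice of $K$. Hence $K=R$ and $YY^*=RYY^*\subset R$. With Lemma~\ref{centre}(a), this proves the claim.

By Lemma~\ref{centre}(c), $R$ is periodic, so $R\subset D$ and $\dist(E(x),BDB)\leq2\epsilon$. Since $\epsilon$ was arbitrary, $E(x)\in BDB$. The ideal $BDB$ is gauge-invariant and the expectation on $B/BDB$ is faithful, so $x\in BDB$. Thus $I\subset BDB$.

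Since $DBD$ is a full hereditary subalgebra of $BDB$, intersecting with $DBD$ is an order isomorphism between their lattices of ideals, with inverse $N\mapsto BNB$. It commutes with $\gamma$, so it matches up the thin ideals. The core of $DBD$ is $D$, and the result follows.
\end{proof}

\section{The ideals of a relative Cuntz-Pimsner algebra}\label{secall}

Let $D$ be the periodic part of a gauge triple, and $Y:=DX$. By Lemma~\ref{perpart}, each $\pi\in\widehat D$ has a finite period $p$ under $h$. The unitaries $U:Y^{\otimes p}\otimes_D\HH_\pi\to\HH_\pi$ which intertwine the actions of $D$ form a circle. Each of them gives a representation $\pi_U$ of $D\rtimes\Z$ on
\[
\HH_\pi\oplus(Y\otimes_D\HH_\pi)\oplus\dots\oplus(Y^{\otimes(p-1)}\otimes_D\HH_\pi),
\]
in which $y\in Y$ acts by $\xi\mapsto y\otimes\xi$, followed on the last summand by $U$. The summands are inequivalent irreducible representations of $D$, and $Y$ permutes them cyclically, so $\pi_U$ is irreducible. We call $\{\pi_U\}_U$ the \emph{circle over $\pi$}. We write $\Sigma$ for the union of these circles, viewed as a subspace of the spectrum of $D\rtimes\Z$, and for $Z\subset\Sigma$ we put $N_Z:=\bigcap_{\rho\in Z}\ker\rho$. When $D=D_\omega$, we write $\Sigma_\omega$ for $\Sigma$.

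\begin{thm}\label{main}
Suppose that $X$ is a correspondence over a $C^*$-algebra $A$, and $J$ is an ideal with $\phi(J)\subset\KK(X)$. For $\omega\in\Omega$ and $Z\subset\Sigma_\omega$, let $I_{\omega,Z}$ be the inverse image in $\OO(J,X)$ of the ideal of $B_\omega$ generated by $N_Z$.

\smallskip
\textnormal{(a)} The map $(\omega,Z)\mapsto I_{\omega,Z}$ is a bijection from the set of pairs in which $\omega\in\Omega$ and $Z$ is a closed subset of $\Sigma_\omega$ meeting every circle, onto the set of all ideals of $\OO(J,X)$.

\smallskip
\textnormal{(b)} For such a pair we have $I_{\omega,Z}^-=P_\omega$, and $I_{\omega,Z}$ is gauge-invariant if and only if $Z=\Sigma_\omega$.

\smallskip
\textnormal{(c)} For two such pairs, $I_{\omega,Z}\subset I_{\omega',Z'}$ if and only if $\omega\subset\omega'$ and the natural homomorphism $D_\omega\rtimes\Z\to D_{\omega'}\rtimes\Z$ maps $N_Z$ into $N_{Z'}$.

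\smallskip
In particular, this describes the ideals of $A\rtimes_{\alpha,L}\N=\OO(K_\alpha,M_L)$ for every Exel system $(A,\alpha,L)$.
\end{thm}

We need two lemmas. The first is a standard fact about actions of compact groups.

\begin{lemma}\label{compact}
Suppose that $\T$ acts continuously on a $C^*$-algebra, $P$ is a prime ideal, and $N$ is an ideal with $N^-\subset P$. Then $\gamma_z(N)\subset P$ for some $z$. If also $P\subset N$, then $P=N$.
\end{lemma}

\begin{proof}
Suppose there is no such $z$. For each $z$ choose a positive $b_z\in\gamma_z(N)$ with $\|b_z+P\|=1$, and let $N_z$ be the ideal generated by $(b_z-\frac12)_+$. Then $N_z\not\subset P$. For $w$ near $z$ we have $\dist(b_z,\gamma_w(N))<\frac12$, and hence $N_z\subset\gamma_w(N)$. By compactness, some finite intersection of the $N_z$ lies in $N^-\subset P$, which is impossible because $P$ is prime.

If $\gamma_z(N)\subset P\subset N$, then $z$ belongs to $\{w:\gamma_w(N)\subset N\}$. This is a closed subsemigroup of $\T$, hence a subgroup, so $N=\gamma_z(N)\subset P$.
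\end{proof}

\begin{lemma}\label{enough}
Let $N$ be an ideal of $D\rtimes\Z$.

\smallskip
\textnormal{(a)} If $\pi\in\widehat D$ vanishes on $N\cap D$, then some $\pi_U$ vanishes on $N$.

\smallskip
\textnormal{(b)} We have $N=N_Z$ for $Z:=\{\rho\in\Sigma:\rho(N)=0\}$.
\end{lemma}

\begin{proof}
(a) By \cite[Proposition~2.10.2]{dix}, there is an irreducible representation $\rho$ of $(D\rtimes\Z)/N$ whose restriction to $D$ contains $\pi$. Write its $\pi$-isotypic subspace as $\HH_\pi\otimes\HH'$, and let $p$ be the period of $\pi$. The action of $Y^p$ gives a unitary intertwiner of $Y^{\otimes p}\otimes_D\HH_\pi\otimes\HH'$ onto $\HH_\pi\otimes\HH'$, and by Schur's lemma it has the form $U\otimes V$ with $V$ unitary. For each projection $e$ on $\HH'$ commuting with $V$, the subspace $\bigoplus_{j<p}Y^j(\HH_\pi\otimes e\HH')$ is reducing for $\rho$. So $\dim\HH'=1$, and after absorbing $V$ into $U$ we have $\rho\cong\pi_U$.

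(b) Every ideal is an intersection of primitive ideals, so we may assume that $N$ is primitive. We have $N\subset N_Z$, and (a) implies that $N_Z\cap D=N\cap D$. Since $D$ is the core, this gives $N_Z^-\subset N$, and Lemma~\ref{compact} shows that $N=N_Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Each ideal $I$ of $\OO(J,X)$ has $I^-=P_\omega$ for a unique $\omega\in\Omega$, and the ideals with $I^-=P_\omega$ are the inverse images of the thin ideals of $B_\omega$. By Theorem~\ref{thin}, these correspond to the ideals $N$ of $D_\omega\rtimes\Z$ with $N\cap D_\omega=0$. By Lemma~\ref{enough}(b), $Z\mapsto N_Z$ is a bijection from the closed subsets of $\Sigma_\omega$ onto the ideals of $D_\omega\rtimes\Z$. If $Z$ meets every circle, then $N_Z\cap D_\omega$ is annihilated by every $\pi$, and so is zero. The converse is Lemma~\ref{enough}(a). This proves (a), and (b) follows because $N_{\Sigma_\omega}=0$.

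The inclusion $I_{\omega,Z}\subset I_{\omega',Z'}$ forces $P_\omega\subset P_{\omega'}$. When $\omega\subset\omega'$, the quotient map $B_\omega\to B_{\omega'}$ takes periodic ideals to periodic ideals, and so restricts to a homomorphism $D_\omega\rtimes\Z\to D_{\omega'}\rtimes\Z$. Now (c) holds because $I_{\omega,Z}/P_\omega$ is generated by $N_Z$, and $I_{\omega',Z'}/P_{\omega'}$ meets $D_{\omega'}\rtimes\Z$ in $N_{Z'}$.
\end{proof}

\section{Prime ideals, uniqueness and simplicity}\label{secprime}

Theorem~\ref{thin} lets us transfer results about imprimitivity bimodules to arbitrary correspondences. We use two theorems of Kwa\'sniewski and Meyer, which extend those of Olesen and Pedersen for automorphisms \cite{op}. Let $Y$ be a $D$--$D$ imprimitivity bimodule with $D\neq0$.
\begin{itemize}
\item[(KM1)] If $D$ is separable or of type~I, and $h^n$ is the identity on a nonempty open set for some $n\geq1$, then $D\rtimes\Z$ has a nonzero ideal $N$ with $N\cap D=0$ \cite[Theorem~9.12]{km}.
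\item[(KM2)] For arbitrary $D$, the algebra $D\rtimes\Z$ is simple if and only if it has no nontrivial gauge-invariant ideals and no $Y^{\otimes n}$ with $n\geq1$ is isomorphic to $D$ \cite[\S9]{km}.
\end{itemize}

We call $\omega\in\Omega$ \emph{free} if no proper closed subset of $\Sigma_\omega$ meets every circle. By Theorem~\ref{main}, this says that $B_\omega$ has no nonzero thin ideal. If $D_\omega=0$, then $\omega$ is free. Lemma~\ref{perpart} and (KM1) give the converse for the usual classes of algebras:
\begin{equation}\label{free}
\text{if $A$ is separable or of type I, then $\omega$ is free if and only if $D_\omega=0$.}
\end{equation}
We call $\omega$ \emph{prime} if $\omega\neq(A,A)$ and $\omega$ is not the intersection of two strictly larger $T$-pairs. The next theorem extends \cite[Theorem~8.1]{brv}. When $A$ and $X$ are separable, prime ideals are primitive, and it lists the primitive ideals.

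\begin{thm}\label{prime}
Every prime ideal $P$ of $\OO(J,X)$ has $P^-=P_\omega$ for a unique prime $\omega\in\Omega$. Conversely, suppose that $\omega$ is prime.

\smallskip
\textnormal{(a)} If $\omega$ is free, then $P_\omega$ is prime, and it is the only prime ideal with $P^-=P_\omega$.

\smallskip
\textnormal{(b)} If $\omega$ is not free, then the prime ideals with $P^-=P_\omega$ form a single orbit of the gauge action, and none of them is gauge-invariant.

\smallskip
\textnormal{(c)} If $A$ is separable and $D_\omega\neq0$, then some $\pi\in\widehat{D_\omega}$ has dense orbit. For any such $\pi$, the ideals in \textnormal{(b)} are the kernels of the irreducible representations of $\OO(J,X)$ which factor through $B_\omega$ and extend the $\pi_U$.
\end{thm}

\begin{proof}
If $P$ is prime and $P^-$ is the intersection of two gauge-invariant ideals, then one of them lies in $P$, hence in $P^-$. This gives the first assertion. Now suppose that $\omega$ is prime, so that any two nonzero gauge-invariant ideals of $B_\omega$ have nonzero intersection.

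By Zorn's lemma, $B_\omega$ has a maximal thin ideal $N$. Two ideals which strictly contain $N$ both contain nonzero gauge-invariant ideals, so their intersection is not thin. Thus $N$ is prime, and so are its translates. If $P$ is any thin prime ideal, then Lemma~\ref{compact} gives $\gamma_z(N)\subset P$ for some $z$, and $P=\gamma_z(N)$ by maximality. Since $N=0$ exactly when $\omega$ is free, this proves (a) and (b).

In (c), invariant open subsets of $\widehat{D_\omega}$ correspond to gauge-invariant ideals of $B_\omega$ inside $B_\omega D_\omega B_\omega$, so any two nonempty ones meet. Since $\widehat{D_\omega}$ is a second-countable Baire space, there is a dense orbit. If $\pi$ lies on one, then $\pi_U$ is faithful on $D_\omega$. So the kernel $P$ of its irreducible extension to $B_\omega$ satisfies $P^-\cap B_\omega D_\omega B_\omega=0$, and hence $P^-=0$. Composing with $\gamma_z$ replaces $U$ by $z^pU$, so these kernels make up the whole orbit.
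\end{proof}

The first part of the next corollary removes the liminality hypothesis from the characterisation of uniqueness in \cite{cko} for all separable or type~I coefficient algebras, with periodic ideals in place of the cyclicity condition used there. The last part has none of the standing hypotheses of \cite{msu}.

\begin{cor}\label{criteria}
Suppose that $A\neq0$ and $J\subset J_X$.

\smallskip
\textnormal{(a)} If $D_{(0,J)}=0$, then every Toeplitz representation $(\psi,\pi)$ such that $\pi$ is faithful and $\pi^{-1}(\psi(X)\psi(X)^*)=J$ gives a faithful representation of $\OO(J,X)$. The converse holds if $A$ is separable or of type~I.

\smallskip
\textnormal{(b)} If $D_\omega=0$ for all $\omega\in\Omega$, then every ideal of $\OO(J,X)$ is gauge-invariant. The converse holds if $A$ is separable or of type~I.

\smallskip
\textnormal{(c)} For arbitrary $A$, the algebra $\OO(J,X)$ is simple if and only if $\Omega=\{(0,J),(A,A)\}$ and there is no nonzero reversible ideal $D\subset J$ with $(DX)^{\otimes n}\cong D$ for some $n\geq1$.
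\end{cor}

\begin{proof}
We have $P_{(0,J)}=0$, and the formula \eqref{Tpair} gives the same pair for an ideal $I$ as for $I^-$. So the representations in (a) are precisely those which give representations of $\OO(J,X)$ with thin kernel. Thus (a) and (b) follow from Theorem~\ref{main} and \eqref{free}.

For (c), we may assume that $\OO(J,X)$ has no nontrivial gauge-invariant ideals. If $D$ is a nonzero reversible ideal, then $D\rtimes\Z$ is a full hereditary subalgebra. So (KM2) says that $\OO(J,X)$ is simple if and only if no positive tensor power of $DX$ is isomorphic to $D$. If there is no such $D$, then $D_{(0,J)}=0$. Every proper ideal is thin, so $\OO(J,X)$ is simple by Theorem~\ref{thin}.
\end{proof}

\section{Ideals in crossed products for commutative systems}\label{seccomm}

Let $(C_0(T),\alpha,L)$ be any Exel system with commutative coefficient algebra. Since $\alpha$ is extendible, there are a clopen set $\Delta\subset T$ and a proper continuous map $\tau:\Delta\to T$ such that $\alpha(f)$ is $f\circ\tau$ on $\Delta$ and $0$ elsewhere. We have $L(f)(t)=\int f\,d\mu_t$ for finite positive measures $\mu_t$, and the identity $L(\alpha(g)f)=gL(f)$ implies that $\supp\mu_t\subset\tau^{-1}(t)$. For $s\in\Delta$ we put $\varrho(s):=\mu_{\tau(s)}(\{s\})$. The map $\tau$ need not be open or countable-to-one, and $L$ need not be faithful.

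We call a closed set $C\subset T$ \emph{$L$-invariant} if $\supp\mu_t\subset C$ for all $t\in C$. We then write $\Lambda_C$ for the closure of $\bigcup_{t\in C}\supp\mu_t$, so that $\Lambda_C\subset C\cap\Delta$ and $\tau(\Lambda_C)\subset C$. Let $C_{\fin}$ be the set of points of $C$ with a neighbourhood $O$ such that $\varrho$ is strictly positive and $\tau$ is injective on $O\cap\Lambda_C$. Let $C_{\rg}$ be the intersection of $C_{\fin}$ with the interior of $\Lambda_C$ in $C$.

For a closed set $C'\subset C$ containing $C\setminus C_{\rg}$, let $W(C,C')$ be the union of the relatively open sets $O\subset C\setminus C'$ such that $\tau(O)\subset O$ and $\tau^n|_O=\id$ for some $n\geq1$. We write $p(w)$ for the period of $w\in W(C,C')$.

\begin{thm}\label{commthm}
The ideals of $C_0(T)\rtimes_{\alpha,L}\N$ are in bijection with the triples $(C,C',Z)$ such that
\begin{enumerate}
\item[(a)] $C$ is a closed $L$-invariant subset of $T$;
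\item[(b)] $C'$ is closed and $C\setminus C_{\rg}\subset C'\subset C\setminus(\Delta\cap T_{\fin})$;
\item[(c)] $Z$ is a closed subset of $W(C,C')\times\T$ with $(\tau\times\id)(Z)=Z$, and for each $w\in W(C,C')$ the set $\{z:(w,z)\in Z\}$ is nonempty and invariant under multiplication by the $p(w)$th roots of unity.
\end{enumerate}
The ideal is gauge-invariant if and only if $Z=W(C,C')\times\T$.
\end{thm}

We first find the $T$-pairs. For countable-to-one maps, the ideal $J_{M_L}$ was computed in \cite{bkl}.

\begin{lemma}\label{pairs}
The ideal $H=C_0(T\setminus C)$ is positively invariant for $M_L$ if and only if $C$ is $L$-invariant. In that case, $f\in C_0(C)$ acts as zero on $(M_L)_H$ if and only if $f|_{\Lambda_C}=0$, and acts compactly if and only if $f\in C_0(C_{\fin})$. The function $\varrho$ is continuous on $C_{\fin}\cap\Lambda_C$.
\end{lemma}

\begin{proof}
The first two assertions follow from the formula $\langle f,g\rangle(t)=\int\bar fg\,d\mu_t$, which also shows that the fibre of $(M_L)_H$ at $t\in C$ is $L^2(\mu_t)$.

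Let $O$ be a relatively open subset of $C$ as in the definition of $C_{\fin}$. For $g\in C_c(O)$ and $s\in O\cap\Lambda_C$ we have $\int g\,d\mu_{\tau(s)}=\varrho(s)g(s)$, so $\varrho$ is continuous on $O\cap\Lambda_C$. Given $f\geq0$ in $C_c(O)$, choose $g\geq0$ in $C_c(O)$ with $g^2=f/\varrho$ on $O\cap\Lambda_C$. Then $\Theta_{g,g}(k)=g^2\varrho k=fk$ on $\Lambda_C$, so $\phi(f)=\Theta_{g,g}$. It follows that $C_0(C_{\fin})$ acts compactly.

For the converse, it suffices to show that $s\in C_{\fin}$ whenever $\phi(f)$ is compact and $f=1$ on an open neighbourhood $O$ of $s$. For $t\in C$, multiplication by $f$ is compact on $L^2(\mu_t)$, so $O\cap\supp\mu_t$ is a finite set of atoms. Choose $g_j,k_j\in C_0(C)$ with $\|\phi(f)-\sum_{j=1}^r\Theta_{g_j,k_j}\|<\frac12$. Then for every $t\in C$ and every unit vector $e\in L^2(O,\mu_t)$,
\begin{equation}\label{lower}
\sum_{j=1}^r\|\langle g_j,g_j\rangle\|^{1/2}\,\Big|\int\bar k_je\,d\mu_t\Big|>\frac12.
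\end{equation}
Taking $e$ supported at one atom shows that there is $\delta>0$, independent of $t$, such that $\varrho\geq\delta$ on $O\cap\supp\mu_t$. The function $\varrho$ is upper semicontinuous, because $\varrho(s')$ is the infimum of $L(g)(\tau(s'))$ over the $g\geq0$ in $C_c(T)$ which equal $1$ near $s'$. So $\varrho\geq\delta$ on $O\cap\Lambda_C$.

Now shrink $O$ so that each $k_j$ varies by less than $\eta$ on $O$. Suppose two distinct points of $O\cap\Lambda_C$ have the same image $t$. Then there is a unit vector $e\in L^2(\mu_t)$ supported on them with $\int e\,d\mu_t=0$, and $|\int\bar k_je\,d\mu_t|\leq\eta\|L\|^{1/2}$. For small $\eta$ this contradicts \eqref{lower}. So $s\in C_{\fin}$.
\end{proof}

Next, let $\tau$ be a homeomorphism of a locally compact space $W$ such that every point has a neighbourhood on which some positive power of $\tau$ is the identity. The crossed product $C_0(W)\rtimes\Z$ is spanned by elements $fu^k$, where $u$ is a unitary multiplier with $ufu^*=f\circ\tau$. For $(w,z)\in W\times\T$, let $\rho_{w,z}$ be the representation on $\ell^2$ of the orbit of $w$ in which $f$ acts by multiplication and $(u\xi)(s)=z\xi(\tau(s))$. These are the representations $\pi_U$ of Section~\ref{secall}, and $\rho_{w,z}\cong\rho_{w',z'}$ if and only if $w$ and $w'$ have the same orbit and $z^{p(w)}=(z')^{p(w)}$. The following description of the topology is well known (compare \cite{ksg}), and has a short direct proof.

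\begin{lemma}\label{topology}
A subset of $\Sigma=\{\rho_{w,z}\}$ is closed if and only if its inverse image $Z$ in $W\times\T$ is closed.
\end{lemma}

\begin{proof}
Suppose that $(w_i,z_i)\to(w,z)$ and that each $\rho_{w_i,z_i}$ vanishes on an ideal $N$. After passing to a subnet, the $w_i$ have a common period $n$. Viewed on $\ell^2(\Z/n\Z)$, the $\rho_{w_i,z_i}$ converge pointwise in norm to a representation whose restriction to the $p(w)$-periodic vectors is $\rho_{w,z}$. So $\rho_{w,z}(N)=0$, and closed subsets of $\Sigma$ have closed inverse images.

Conversely, suppose that $Z$ is closed and $(w_0,z_0)\notin Z$. Choose an open neighbourhood $O\times G$ of $(w_0,z_0)$ which misses $Z$, and $f\in C_c(O)$, $g\in C_c(G)$ with $f(w_0)=g(z_0)=1$. Applying $\rho_{w_0,z_0}(fg(u))$ to the constant vector shows that this operator is nonzero. Now let $(w,z)\in Z$ with $\rho_{w,z}(f)\neq0$. Moving along the orbit, we may assume that $w\in O$. The spectrum of $\rho_{w,z}(u)$ consists of the $\zeta z$ with $\zeta^{p(w)}=1$, and each $(w,\zeta z)$ is in $Z$, so $g$ vanishes on this spectrum. Thus $fg(u)$ is annihilated by $\rho_{w,z}$ for every $(w,z)\in Z$, but not by $\rho_{w_0,z_0}$.
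\end{proof}

\begin{proof}[Proof of Theorem~\ref{commthm}]
Lemma~\ref{pairs} shows that $K_\alpha=C_0(\Delta\cap T_{\fin})$, and that $J_{X_H}=C_0(C_{\rg})$ for $X=M_L$ and $H=C_0(T\setminus C)$. So $\Omega$ consists of the pairs $\omega=(C_0(T\setminus C),C_0(T\setminus C'))$ with $(C,C')$ as in (a) and (b). Fix such a pair, and write $W:=W(C,C')$.

Suppose that $C_0(O)$ is a periodic ideal of $C_0(C)$. Then $O\subset C\setminus C'$. For $t\in O$, the fibre $L^2(O,\mu_t)$ of the imprimitivity bimodule $C_0(O)X_H$ is one-dimensional, and $C_0(O)$ acts on it by evaluation at $h(t)$. So $h(t)\in\supp\mu_t\subset\tau^{-1}(t)$. Hence $\tau|_O=h^{-1}$ has finite order, and $O\subset W$.

Conversely, suppose that $O\subset C\setminus C'$ is relatively open and that $\tau$ restricts to a homeomorphism of $O$ onto itself. Since $O\subset C_{\rg}$, the function $\varrho$ is continuous and strictly positive on $O$. The restriction of $\mu_t$ to $O$ is $\varrho(s)\delta_s$ if $t=\tau(s)$ with $s\in O$, and is zero if $t\in C\setminus O$. So the map $f\mapsto\varrho^{1/2}fu$ on $C_c(O)$ extends to an isomorphism of $C_0(O)X_H$ onto the imprimitivity bimodule $C_0(O)u\subset C_0(O)\rtimes\Z$. In particular, $C_0(O)$ is periodic if $\tau|_O$ has finite order.

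Thus $D_\omega=C_0(W)$. Taking $O=W$ identifies $D_\omega\rtimes\Z$ with $C_0(W)\rtimes\Z$. By Lemma~\ref{topology}, the closed subsets of $\Sigma_\omega$ which meet every circle correspond to the sets $Z$ in (c). The result now follows from Theorem~\ref{main} and \eqref{exel}.
\end{proof}

\begin{example}
For the classical systems of \cite{brv} we have $\Delta=T_{\fin}=T$, so $C'=\emptyset$. Conditions (a) and (b) then say that $\tau^{-1}(C)=C$. The triples with $Z=W\times\T$ give \cite[Theorem~7.2]{brv}, and the full list is a reparametrisation of the one which follows from \cite{ksg}.
\end{example}

\begin{example}
Let $\tau$ be the one-sided shift on $T=[0,1]^{\N}$, all of whose fibres are uncountable. For a continuous $\lambda:T\to[0,\infty)$, put
\[
L(f)(t):=f(0t)+\lambda(t)\int_0^1f(rt)\,dr.
\]
If $\lambda=1$, then the only $L$-invariant closed sets are $\emptyset$ and $T$. Also $T_{\fin}=\emptyset$, so the crossed product is simple. If instead $\lambda(t)=\sum_i2^{-i}t_i$, then we still have $T_{\fin}=\emptyset$, but there is exactly one more $L$-invariant closed set, namely $C=\{000\cdots\}$. For this set $C_{\rg}=C$. So there is one nontrivial ideal with $C'=C$, and one with $C'=\emptyset$ for each nonempty closed subset of $\T$.
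\end{example}

\begin{remark}
Lemma~\ref{topology} also determines the topology of $\Sigma_\omega$ for an arbitrary correspondence over a commutative algebra, such as that of a topological quiver \cite{mt} or a positive map \cite{kwa}. There $D_\omega=C_0(W)$, and $Y$ is the module of sections of a line bundle twisted by $h$. Choose a section which does not vanish on a given orbit. Since $h$ has finite order near the orbit, the section trivialises $Y$ on an invariant open neighbourhood. The parts of $\Sigma_\omega$ over such neighbourhoods form an open cover, and Lemma~\ref{topology} applies to each of them.
\end{remark}

\section{Conclusions}

Theorems~\ref{thin} and~\ref{main} hold without hypotheses, but two of their refinements do not. First, when $A$ is noncommutative we know the points of $\Sigma_\omega$, but we describe its topology only as the hull-kernel topology inherited from $D_\omega\rtimes\Z$. Second, the equivalence \eqref{free} uses separability or the type~I condition, through (KM1). For other algebras we know that $D_\omega=0$ is sufficient for freeness, and we have not decided whether it is necessary.

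Neither issue has anything to do with irreversibility. If $Y$ is a $D$--$D$ imprimitivity bimodule for which $h$ has finite order, then $D$ is its own periodic part and $\OO(D,Y)=D\rtimes\Z$, so both issues are already present there. Conversely, Theorem~\ref{thin} will carry any further progress on these crossed products over to every Exel crossed product and every relative Cuntz-Pimsner algebra.

\begin{thebibliography}{99}

\bibitem{aee} B. Abadie, S. Eilers and R. Exel, {\em Morita equivalence for crossed products by Hilbert $C^*$-bimodules}, Trans. Amer. Math. Soc. {\bf 350} (1998), 3043--3054.

\bibitem{as} R. J. Archbold and J. S. Spielberg, {\em Topologically free actions and ideals in discrete $C^*$-dynamical systems}, Proc. Edinburgh Math. Soc. {\bf 37} (1994), 119--124.

\bibitem{bkl} K. Bardadyn, B. K. Kwa\'sniewski and A. V. Lebedev, {\em $C^*$-algebras associated to transfer operators for countable-to-one maps}, arXiv:2202.03802.

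\bibitem{bcs} K. A. Brix, T. M. Carlsen and A. Sims, {\em Ideal structure of $C^*$-algebras of commuting local homeomorphisms}, arXiv:2303.02313.

\bibitem{brv} N. Brownlowe, I. Raeburn and S. T. Vittadello, {\em Exel's crossed product for non-unital $C^*$-algebras}, Math. Proc. Camb. Phil. Soc. {\bf 149} (2010), 423--444; arXiv:0908.2671.

\bibitem{cko} T. M. Carlsen, B. K. Kwa\'sniewski and E. Ortega, {\em Topological freeness for $C^*$-correspondences}, arXiv:1801.03142.

\bibitem{cn} J. Christensen and S. Neshveyev, {\em The ideal structure of Exel-Pardo algebras and their higher rank analogues}, arXiv:2605.23728.

\bibitem{dix} J. Dixmier, $C^*$-Algebras, North-Holland, Amsterdam, 1977.

\bibitem{e} R. Exel, {\em A new look at the crossed-product of a $C^*$-algebra by an endomorphism}, Ergodic Theory Dynam. Systems {\bf 23} (2003), 1733--1750.

\bibitem{hs} J. H. Hong and W. Szyma\'nski, {\em The primitive ideal space of the $C^*$-algebras of infinite graphs}, J. Math. Soc. Japan {\bf 56} (2004), 45--64.

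\bibitem{hr} A. an Huef and I. Raeburn, {\em The ideal structure of Cuntz-Krieger algebras}, Ergodic Theory Dynam. Systems {\bf 17} (1997), 611--624.

\bibitem{kat} T. Katsura, {\em On $C^*$-algebras associated with $C^*$-correspondences}, J. Funct. Anal. {\bf 217} (2004), 366--401.

\bibitem{k3} T. Katsura, {\em A class of $C^*$-algebras generalizing both graph algebras and homeomorphism $C^*$-algebras \textup{III}, ideal structures}, Ergodic Theory Dynam. Systems {\bf 26} (2006), 1805--1854.

\bibitem{kid} T. Katsura, {\em Ideal structure of $C^*$-algebras associated with $C^*$-correspondences}, Pacific J. Math. {\bf 230} (2007), 107--145.

\bibitem{ksg} T. Katsura, {\em Ideal structure of $C^*$-algebras of singly generated dynamical systems}, arXiv:2107.10422.

\bibitem{kwa} B. K. Kwa\'sniewski, {\em Exel's crossed product and crossed products by completely positive maps}, arXiv:1404.4929.

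\bibitem{km} B. K. Kwa\'sniewski and R. Meyer, {\em Aperiodicity, topological freeness and pure outerness: from group actions to Fell bundles}, Studia Math. {\bf 241} (2018), 257--303; arXiv:1611.06954.

\bibitem{mso} P. S. Muhly and B. Solel, {\em Tensor algebras, induced representations, and the Wold decomposition}, Canad. J. Math. {\bf 51} (1999), 850--880.

\bibitem{mt} P. S. Muhly and M. Tomforde, {\em Topological quivers}, Internat. J. Math. {\bf 16} (2005), 693--755.

\bibitem{msu} M. Mukohara and Y. Suzuki, {\em Stabilization theorem and symmetric structure of Cuntz-Pimsner algebras}, arXiv:2605.21128.

\bibitem{op} D. Olesen and G. K. Pedersen, {\em Applications of the Connes spectrum to $C^*$-dynamical systems \textup{I--III}}, J. Funct. Anal. {\bf 30} (1978), 179--197; {\bf 36} (1980), 18--32; {\bf 45} (1982), 357--390.

\bibitem{sch} J. Schweizer, {\em Dilations of $C^*$-correspondences and the simplicity of Cuntz-Pimsner algebras}, J. Funct. Anal. {\bf 180} (2001), 404--425.

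\bibitem{sw} A. Sims and D. P. Williams, {\em The primitive ideals of some \'etale groupoid $C^*$-algebras}, Algebr. Represent. Theory {\bf 19} (2016), 255--276.

\end{thebibliography}
\end{document}
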